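\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rn}{\mathfrak R_0}
\newcommand{\Rs}{\mathfrak R_*}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\e}{\mathbf e}
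\newcommand{\uB}{\underline B}
\newcommand{\eps}{\varepsilon}

\title{A Sharp Law of Large Numbers for SIR on the Stochastic Block Model:\\ A Proof via Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when, and how closely, the SIR epidemic on a sparse stochastic block model follows its deterministic trajectory for all times. Let $m$ of the $n$ vertices be infected initially, let $\Rn$ be the basic reproduction number, and put $\delta=|\Rn-1|+\sqrt{m/n}$. We show that the largest deviation over all times exceeds a small fraction $\theta$ of the deterministic final size with probability between $ce^{-C\theta^2m\delta}$ and $Ce^{-c\theta^2m\delta}$. Thus the law of large numbers holds if and only if $m\delta\to\infty$. The bounds hold for every $m$ and on both sides of the critical point. They allow arbitrary infectious periods and community-dependent transmission, and their constants do not depend on the number of communities. This strengthens a theorem of Borgs, Huang and Ikeokwu, which needs $m$ of order $n$, finitely many communities and constant rates, and gives no rate of convergence.

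For the Markovian epidemic started from a bounded number of vertices, we find the exact order of the error left after the best time shift. It is $n^{-1/2}$ below a threshold of Kesten--Stigum type, $\sqrt{\log n/n}$ at the threshold, and an explicit larger power of $n$ above it.
\end{abstract}

\section{Introduction}

The susceptible-infected-recovered (SIR) model of Kermack and McKendrick \cite{KM} describes an outbreak by a deterministic curve. The usual justification for this description is a law of large numbers (LLN): if a positive fraction of a large population is infected at the start, the random epidemic stays near the curve on every bounded time interval \cite{Kurtz}. The proof uses Gronwall's inequality, and its error bound grows exponentially with the length of the interval. It therefore says little about outbreaks that start small or are nearly critical, since these take a long time to unfold.

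When contacts are restricted to a sparse network the limiting equations change. They are known for the Erd\H os--R\'enyi graph and for the configuration model, see \cite{Neal,JLW}. Borgs, Huang and Ikeokwu \cite{BHI} found them for the stochastic block model (SBM), in which edge probabilities depend on the communities of the endpoints. Their main theorem is an LLN that holds uniformly on $[0,\infty)$. It assumes a fixed number of communities, one infection rate, one recovery rate, and a positive fraction of initially infected vertices. For $o(n)$ initially infected vertices they identify the limit of the final size. They ask whether the uniform LLN extends to rates that depend on the community.

In this paper we answer this question and remove each of these restrictions. We also find the exact size of the error. It is governed by the single number
\[
m\delta=m|\Rn-1|+\sqrt{m^3/n},
\]
where $m$ is the number of initially infected vertices. Relative to the size of the outbreak, the error is of order $(m\delta)^{-1/2}$, with Gaussian upper and lower bounds on its tail (Theorem~\ref{thm:main}). In particular the LLN holds exactly when $m\delta\to\infty$.

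If $m$ is bounded and $\Rn>1$, the LLN fails, but a large outbreak is known to follow a deterministic curve after a random delay \cite{BR}. For the model of \cite{BHI} we determine how closely it does so (Theorem~\ref{thm:shift}). The answer depends on the second eigenvalue of the next-generation matrix. When this eigenvalue is large, the early imbalance between the communities is still visible at the peak of the epidemic, on a scale larger than $n^{-1/2}$.

The proof of Theorem~\ref{thm:main} uses neither Gronwall's inequality on long intervals nor herd immunity. We write the epidemic as a fixed point of a random monotone map, whose mean is concave up to a negligible error. By concavity, a multiple $(1+\theta)A$ of the deterministic solution $A$ is a supersolution at all times, with room to spare. We refine this observation until the spare room dominates the noise on every scale. The epidemic is then trapped between two deterministic barriers, and only sums of independent variables have to be estimated. A decoupling lemma replaces the union bound over communities, and a change of measure gives the lower bound.

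Section~\ref{sec:results} contains the model, the results and a comparison with earlier work. Section~\ref{sec:prelim} collects the probabilistic tools, and Section~\ref{sec:det} analyzes the deterministic equation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:lln} and Theorem~\ref{thm:shift} in Section~\ref{sec:shift}. Section~\ref{sec:disc} discusses the hypotheses and what remains open.

\section{Notation and Statements of Results}\label{sec:results}

\subsection{Notation}

We write $x_+=\max(x,0)$, $x\wedge y=\min(x,y)$ and $\phi(x)=(1-e^{-x})_+$. Inequalities, products and functions of vectors are taken coordinatewise, and a scalar also stands for the corresponding constant vector. The letters $c,C$ denote positive constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. Outside Theorem~\ref{thm:shift} and its proof, constants depend only on the number $\Gamma$ in Assumption~\ref{ass}. We write $X_n=O_P(r_n)$ if $X_n/r_n$ is tight, and $X_n=o_P(r_n)$ if it tends to $0$ in probability.

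\subsection{Model Definition}

\begin{definition}[SIR on the SBM]
Each vertex $v\in V=\{1,\dots,n\}$ has a label $k(v)\in\{1,\dots,K\}$. Given a symmetric non-negative $K\times K$ matrix $W$, write $W_{wv}=W_{k(w)k(v)}$, and join each pair $\{w,v\}$ independently with probability $W_{wv}/n$. Each vertex $w$ has an infectious period $T_w\in(0,\infty]$, and each ordered pair has a transmission delay $T_{wv}\in(0,\infty]$. These variables are independent of each other and of the graph, and their laws depend only on the labels.

At time $0$ a given set $V^I$ of $m\ge1$ vertices becomes infected, a given set $V^S$ is susceptible, and the other vertices are recovered. A vertex $w$ infected at time $\tau_w$ recovers at time $\tau_w+T_w$. If $v$ is a neighbor of $w$ and $T_{wv}<T_w$, then $w$ infects $v$ at time $\tau_w+T_{wv}$, provided $v$ is still susceptible.
\end{definition}

The model of \cite{BHI}, which we call the \emph{constant-rate model}, has exponential $T_{wv}$ of rate $\eta>0$ and exponential $T_w$ of rate $\gamma>0$. For $U\subseteq V$ let $S_U(t)$ and $I_U(t)$ be the numbers of susceptible and infected vertices in $U$ at time $t$. Put
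\[
\iota=\frac mn,\qquad \av f=\frac1n\sum_{v\in V^S}f_v,\qquad
\kappa_{wv}(t)=W_{wv}\,\P(T_{wv}\le t,\ T_{wv}<T_w),
\]
where $\kappa_{vv}$ is defined through the labels like the other entries. For $v\in V^S$ and functions $f=(f_w(t))_{w\in V^S,\,t\ge0}$, let
\[
a_v(t)=\frac1n\sum_{w\in V^I}\kappa_{wv}(t),\qquad
(\cM f)_v(t)=\frac1n\sum_{w\in V^S}\int_0^t f_w(t-r)\,d\kappa_{wv}(r).
\]
The next-generation matrix is $M=(\kappa_{wv}(\infty)/n)_{v,w\in V^S}$, and $\Rn$ is its spectral radius.

\begin{assumption}\label{ass}
For some $\Gamma\ge1$ we have $n\ge2\Gamma$ and the following.
\begin{enumerate}
\item[i)] All entries of $W$ are at most $\Gamma$.
\item[ii)] On $(0,\infty)$ the laws of the $T_{wv}$ have densities bounded by one function $\nu$, where $\nu\le\Gamma$ and $\int_0^\infty(1+t)\nu(t)\,dt\le\Gamma$.
\item[iii)] With $j_0=\lfloor\Gamma\rfloor$, all entries of $M+M^2+\dots+M^{j_0}$ are at least $1/(\Gamma n)$. Moreover $\av{a(\infty)}\ge\iota/\Gamma$.
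\end{enumerate}
\end{assumption}

Condition iii) is a quantitative form of irreducibility. Suppose that $K$ and an irreducible $W\ne0$ are fixed, that the rates are fixed and positive (possibly depending on the communities), and that each community has at least $cn$ susceptible vertices. Then Assumption~\ref{ass} holds with one $\Gamma$ for all large $n$ and all choices of $V^I$. The assumption also allows $K=n$, so it covers degree-corrected and graphon models whose kernels are bounded above and away from zero.

The deterministic trajectory is defined by the Kermack--McKendrick equation
\begin{equation}\label{eq:A}
A=\Phi(A),\qquad \Phi(f)=a+\cM\phi(f).
\end{equation}
The map $\Phi$ is a contraction for the norm $\sup_{v,t}e^{-2\Gamma^2t}|f_v(t)|$. So there is a unique solution, and by iteration from $0$ it is non-negative, continuous and non-decreasing. With $A(t)=0$ for $t<0$, set
\begin{align*}
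s_U(t)&=\frac1n\sum_{v\in U\cap V^S}e^{-A_v(t)},\\
i_U(t)&=\frac1n\sum_{w\in U\cap V^I}\P(T_w>t)+\frac1n\sum_{v\in U\cap V^S}\E\big[\phi(A_v(t))-\phi(A_v(t-T_v))\big].
\end{align*}

\begin{remark}
In the constant-rate model, $d\kappa_{wv}(r)=\eta W_{wv}e^{-(\eta+\gamma)r}dr$. Let $s_k,i_k$ correspond to the $k$-th community, and put $x_k(t)=i_k(0)e^{-(\eta+\gamma)t}-\int_0^te^{-(\eta+\gamma)(t-r)}ds_k(r)$. Then \eqref{eq:A} becomes the system of \cite{BHI},
\begin{equation}\label{eq:ode}
s'=-\eta\, s\,(Wx),\qquad x'=\eta\, s\,(Wx)-(\eta+\gamma)x,\qquad i'=\eta\, s\,(Wx)-\gamma i,
\end{equation}
started from the actual initial proportions, with $x(0)=i(0)$.
\end{remark}

\subsection{Statements of Results}

Let $z=\av{\phi(A(\infty))}$ be the fraction of vertices that the deterministic trajectory infects after time $0$. Define
\[
\delta=|\Rn-1|+\sqrt\iota,\qquad
\Delta_U=\sup_{t\ge0}\Big(\Big|\frac{S_U(t)}n-s_U(t)\Big|+\Big|\frac{I_U(t)}n-i_U(t)\Big|\Big).
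\]
Note that $\Delta_U$ also bounds the error in the final size.

\begin{theorem}[Sharp Law of Large Numbers for All Times]\label{thm:main}
Under Assumption~\ref{ass}, we have $z\asymp\delta$ if $\Rn\ge1$, and $z\asymp\iota/\delta$ if $\Rn\le1$. There are constants $c,C,\theta_0>0$, depending only on $\Gamma$, such that for all $0<\theta\le\theta_0$ and all $U\subseteq V$,
\begin{align}
\P(\Delta_U>\theta z)&\le Ce^{-c\theta^2m\delta},\label{eq:upper}\\
\P(\Delta_V>\theta z)&\ge ce^{-C\theta^2m\delta}.\label{eq:lower}
\end{align}
\end{theorem}

The following is an immediate consequence.

\begin{corollary}
Along any sequence of models satisfying Assumption~\ref{ass} with the same $\Gamma$, the ratio $\Delta_V/z$ tends to $0$ in probability if and only if
\[
m|\Rn-1|+m^3/n\to\infty.
\]
In that case $\Delta_V=O_P(z/\sqrt{m\delta})$, and $O_P$ cannot be replaced by $o_P$.
\end{corollary}

The table lists the main cases, all orders being up to constants.
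\[
\begin{array}{l|c|c|c}
\text{regime}&\text{LLN holds iff}&\text{size }z&\text{error }z/\sqrt{m\delta}\\\hline
m\ge cn&n\to\infty&1&n^{-1/2}\\
\Rn\ge1+c&m\to\infty&1&m^{-1/2}\\
\Rn=1&m/n^{1/3}\to\infty&\sqrt{m/n}&(mn)^{-1/4}\\
\Rn\le1-c&m\to\infty&m/n&\sqrt m/n
\end{array}
\]
The first row is the setting of the uniform LLN in \cite{BHI}. That theorem is stated for the solution of \eqref{eq:ode} with the limiting initial proportions. It follows from \eqref{eq:upper} and the continuity of the solution in its initial data, uniformly in time \cite[Section 5]{BHI}.

We now turn to bounded $m$. Consider the constant-rate model with fixed $K$, $\eta$, $\gamma$ and irreducible $W$. Let $\mathbf S(t),\mathbf I(t)\in\R^K$ be the numbers of susceptible and infected vertices in the communities. Assume that $\mathbf I(0)\neq0$ is fixed and that $\mathbf S(0)=ns^0+O(1)$, where $s^0$ has positive entries. The matrix $\frac{\eta}{\eta+\gamma}\diag(s^0)W$ is similar to a symmetric matrix. In this setting $\Rn$ denotes its largest eigenvalue and $\Rs$ its second largest, with $\Rs=-\infty$ if $K=1$.

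If $\Rn>1$, then \eqref{eq:ode} has a positive solution $(s^*,x^*,i^*)$ on all of $\R$ that leaves $(s^0,0,0)$ in the direction of fastest growth. It is constructed in Section~\ref{sec:setup}. Define
\[
\Delta^*_n=\inf_{T\in\R}\ \sup_{t\ge0}\Big(\Big|\frac{\mathbf S(t)}n-s^*(t-T)\Big|+\Big|\frac{\mathbf I(t)}n-i^*(t-T)\Big|\Big).
\]

\begin{theorem}[Sharp Error After the Time Shift]\label{thm:shift}
In this setting, assume $\Rn>1$ and put
\[
r_n=\begin{cases}
n^{-1/2}&\text{if }2\Rs<\Rn+1,\\
(\log n/n)^{1/2}&\text{if }2\Rs=\Rn+1,\\
n^{-(\Rn-\Rs)/(\Rn-1)}&\text{if }2\Rs>\Rn+1.
\end{cases}
\]
Conditionally on the event $\cO_n$ that at least $\log n$ vertices are ever infected, both $\Delta_n^*/r_n$ and $r_n/\Delta_n^*$ are tight.
\end{theorem}

For example, take two equal communities with $W=\left(\begin{smallmatrix}10&1\\1&10\end{smallmatrix}\right)$ and $\eta=\gamma$, as in the first simulation of \cite{BHI}. Then $\Rn=11/4$ and $\Rs=9/4$, and the error is of order $n^{-2/7}$.

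\subsection{Related Work}

The closest work is \cite{BHI}. On bounded time intervals it gives a quantitative bound that deteriorates exponentially with the horizon, and the passage to infinite time is made without a rate. Local limits give an LLN on much more general graphs when a positive fraction of the vertices is infected initially \cite{CR,MHZ}. In that regime, an LLN for mean-field multi-group models with general infectivity is proved in \cite{FPP}.

Near criticality, Martin-L\"of \cite{ML} and Dolgoarshinnykh and Lalley \cite{DL} showed that the homogeneous epidemic stays random when $m\asymp n^{1/3}$ and $\Rn-1=O(n^{-1/3})$. Janson, Luczak, Windridge and House \cite{JLWH} studied the final size of the barely supercritical epidemic on the configuration model. The condition $m(\Rn-1)\to\infty$ and the sizes $\Rn-1$ and $\sqrt{m/n}$ appear in their results. Theorem~\ref{thm:main} concerns the whole trajectory, joins these regimes to the others, and gives the exact order of the error.

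Convergence of the epidemic curve after a random time shift was proved by Barbour and Reinert \cite{BR}, also for several types; see \cite{JLW,HR} for random graphs. For Markov population processes, Barbour, Hamza, Kaspi and Klebaner \cite{BHKK} bound the error after the shift by an unspecified negative power of $n$, and they observe that no single exponent works for all models. Refined approximations for the invasion of a resident population are given in \cite{BEM}. The contribution of Theorem~\ref{thm:shift} is the exact rate, with matching bounds on the whole time axis. Its three cases come from the classical trichotomy for multitype branching processes of Kesten and Stigum \cite{KS} and Athreya \cite{Ath}.

Several of our tools are old. The threshold construction is due to Sellke \cite{Sellke}, and constructions of this kind have been used for several types \cite{BC} and for random graphs \cite{Neal}. Monotonicity and concavity have long been used to study the deterministic equation, see \cite{Diek}. Lemma~\ref{lem:mono} is a routine application of symmetrization \cite{vdVW}.

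\section{Preliminaries}\label{sec:prelim}

\subsection{Coupling the Epidemic to Independent Thresholds}

Let $F_{wv}$ be the distribution function of $T_{wv}$. Define
\[
\Lambda_{wv}(r)=-\log\Big(1-\frac{W_{wv}}nF_{wv}(r\wedge T_w)\Big)\quad(r\ge0),
\]
and $\Lambda_{wv}(r)=0$ for $r<0$. Given $T_w$, the probability that $w$ has not transmitted to $v$ by age $r$ is $e^{-\Lambda_{wv}(r)}$. As $W_{wv}/n\le1/2$, we have the inequalities of measures
\begin{equation}\label{eq:Lambda}
d\Lambda_{wv}(r)\le\frac{2\Gamma}n\nu(r)\,dr,\qquad
\frac{d\kappa_{wv}}n\le\E\, d\Lambda_{wv}\le\Big(1+\frac{2\Gamma}n\Big)\frac{d\kappa_{wv}}n.
\end{equation}
In particular $\Lambda_{wv}\le\Gamma'/n$, where $\Gamma'=2\Gamma^2$.

Let $(Q_v)_{v\in V^S}$ be positive thresholds. Put $\tau_w=0$ for $w\in V^I$, and define, one infection after another,
\begin{equation}\label{eq:sellke}
\hat A_v(t)=\sum_{w\in V^I\cup V^S}\Lambda_{wv}(t-\tau_w),\qquad \tau_v=\inf\{t:\hat A_v(t)\ge Q_v\}\qquad(v\in V^S).
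\end{equation}
The pressure $\hat A_v$ is continuous and non-decreasing, so $\tau_v\le t$ if and only if $Q_v\le\hat A_v(t)$.

\begin{lemma}\label{lem:sellke}
Let the $Q_v$ be independent standard exponential variables, independent of $\mathbf T=(T_w)_w$. Then the infection times \eqref{eq:sellke} and $\mathbf T$ have the same joint law as in the epidemic on the SBM.
\end{lemma}

\begin{proof}
Condition on $\mathbf T$. When $w$ is infected in the epidemic, sample the edge $\{w,v\}$ and the delay $T_{wv}$ for each susceptible $v$. This pair has not been sampled before. We obtain independent times to transmission $L_{wv}$ with $\P(L_{wv}>r)=e^{-\Lambda_{wv}(r)}$.

Now condition on the identities and times of the infections up to the $j$-th one, at time $t_j$. The $L_{wv}$ with $\tau_w\le t_j$ and $v$ still susceptible remain independent, each conditioned on $\tau_w+L_{wv}>t_j$. So the times $\min_w(\tau_w+L_{wv})$ are independent over the susceptible $v$. Their survival functions are $\exp(-\hat A^j_v(t)+\hat A^j_v(t_j))$, where $\hat A^j$ is the pressure from the vertices infected so far. The smallest of these times gives the next infection. By lack of memory of the $Q_v$, the next infection in \eqref{eq:sellke} has the same conditional law.
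\end{proof}

\subsection{Two Concentration Lemmas}

\begin{lemma}\label{lem:mono}
Let $Y_i$ be finitely many independent, non-decreasing, right-continuous processes on an interval $[0,t')$, $t'\le\infty$, with values in $[0,1]$ and $\sum_i\E Y_i(t)\le\mu$. Let $\xi=\sup_t|\sum_i(Y_i(t)-\E Y_i(t))|$. Then
\[
\P(\xi\ge x)\le4e^{-x^2/(16\mu)}\qquad(0\le x\le4\mu).
\]
The same bound holds for an average of such variables $\xi$, however they depend on each other.
\end{lemma}

\begin{proof}
We show $\E e^{\lambda\xi}\le4e^{4\lambda^2\mu}$ for $0\le\lambda\le1/2$. This bound passes to averages by convexity, and the choice $\lambda=x/(8\mu)$ then gives both claims.

With independent uniform variables $U_i$, we have $Y_i(t)=\P(U_i\le Y_i(t)\mid Y_i)$. By Jensen's inequality we may therefore assume that the $Y_i$ take only the values $0$ and $1$. Symmetrization gives $\E e^{\lambda\xi}\le\E\exp(2\lambda\sup_t|\sum_i\epsilon_iY_i(t)|)$ with independent random signs $\epsilon_i$. Given the $Y_i$, the supremum is at most the maximal modulus of a simple random walk with $N=\sum_i\sup_tY_i(t)$ steps. By L\'evy's inequality, the conditional expectation is at most $4(\cosh2\lambda)^N$. Finally, $\E(\cosh 2\lambda)^N\le e^{\mu(\cosh2\lambda-1)}\le e^{4\lambda^2\mu}$.
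\end{proof}

Lemma~\ref{lem:mono} will control the noise in the pressure only on average over the vertices. The next lemma shows that this suffices, although the noise depends on the thresholds.

\begin{lemma}[Decoupling]\label{lem:dec}
Let the $Q_v$ be independent with densities at most $1$, and independent of $\mathbf T$. Let $\xi_v\ge0$ be functions of the thresholds and $\mathbf T$, each changing by at most $\Gamma'/n$ when one threshold is changed. Let $g_v(t)$ be non-decreasing functions on an interval, depending only on $\mathbf T$, with $\sum_v|g_v(t)|\le\mu$. For an integer $\ell\ge1$ put $x=\Gamma'\ell/n$ and $e_v=(\xi_v-4x)_+$. Then
\[
\P\Big(\sum_v\xi_v\le\frac\ell{30}\ \text{ and }\ \sup_t\#\{v:|Q_v-g_v(t)|\le e_v\}\ge\ell\Big)\le\Big(2+\frac{60\mu}\ell\Big)e^{-\ell}.
\]
\end{lemma}

\begin{proof}
Condition on $\mathbf T$. Split the time interval into at most $2+60\mu/\ell$ intervals on which $\sum_vg_v$ varies by at most $\ell/30$, and fix one of them. On it, $g_v$ stays in an interval $G_v$, and $\sum_v|G_v|\le\ell/30$ by monotonicity.

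For a set $X$ of $\ell$ vertices, let $\xi^X_v$ be the value of $\xi_v$ when the thresholds in $X$ are replaced by $1$. Then $|\xi_v^X-\xi_v|\le x$. Hence $e_v\le(\xi^X_v-3x)_+\le(\xi_v-2x)_+$, and
\[
\cE:=\Big\{\sum_v\xi_v\le\frac\ell{30}\Big\}\subseteq\cE^X:=\Big\{\sum_v(\xi_v^X-x)_+\le\frac\ell{30}\Big\}\subseteq\cE':=\Big\{\sum_v(\xi_v-2x)_+\le\frac\ell{30}\Big\}.
\]
The $\xi^X_v$ are independent of the thresholds in $X$, so
\begin{align*}
\P\big(\cE,\ \operatorname{dist}(Q_v,G_v)\le e_v\text{ for all }v\in X\big)
&\le\E\Big[\one_{\cE^X}\prod_{v\in X}\big(|G_v|+2(\xi_v^X-3x)_+\big)\Big]\\
&\le\E\Big[\one_{\cE'}\prod_{v\in X}\big(|G_v|+2(\xi_v-2x)_+\big)\Big].
\end{align*}
On $\cE'$ the factors in the last product, summed over all $v$, total at most $\ell/10$. The sum over $X$ is therefore at most $(\ell/10)^\ell/\ell!\le e^{-\ell}$.
\end{proof}

\section{Analysis of the Deterministic Equation}\label{sec:det}

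Throughout Sections~\ref{sec:det} and \ref{sec:lln} we use
\[
\eps=\Rn-1,\qquad b=\iota/\delta,\qquad u(t)=\iota+\av{A(t)}.
\]
Note that $c\iota\le b\le\sqrt\iota\le\delta\le C$.

\subsection{Size and Growth of the Solution}

Since $\av{a(\infty)}\le\Gamma\iota\av1$, Assumption~\ref{ass} gives $\av1\ge\Gamma^{-2}$. It also gives
$\kappa_{wv}(r_0)+\kappa_{wv}(\infty)-\kappa_{wv}(r_1)\le\Gamma^2(r_0+1/r_1)$.
We can therefore fix constants $0<r_0<r_1$ such that the matrix $M_0=((\kappa_{wv}(r_1)-\kappa_{wv}(r_0))/n)_{v,w\in V^S}$ satisfies
\begin{equation}\label{eq:M0}
\sum_{j=1}^{j_0}M_0^jf\ge c\av f\quad(f\ge0),\qquad \av{a(r_1)}\ge c\iota,\qquad M_01\ge c.
\end{equation}
The third inequality follows from the first, because $M_0^j1\le\Gamma^{j-1}M_01$. In particular $c\le\Rn\le\Gamma$. Let $\psi$ and $\psi^*$ be the right and left Perron vectors of $M$, with $\av\psi=\av{\psi^*}=1$. Their entries are at most $\Gamma/\Rn$, and by Assumption~\ref{ass} iii) they are at least $c$. Put $t_1=(j_0+2)r_1$.

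\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $A_v(t)\le\Gamma(u(t)\wedge1)$ and $u(t+t_1)\le Cu(t)$. In particular $u\asymp\iota$ on $[0,t_1]$. Moreover $A_v(t-r)\ge cu(t)$ for $t\ge t_1$ and $0\le r\le r_1$.
\item[(b)] $z\asymp u(\infty)$. This quantity is of order $\delta$ if $\eps\ge0$, and of order $b$ if $\eps\le\sqrt\iota$. In all cases $cb\le z\le C\delta$.
\item[(c)] There are a constant $c_1>0$ and a time $t_2<\infty$ such that $u(t_2)\ge cz$, $\int_0^{t_2}u\le C$, and $1+u(t)/b\ge e^{c_1\delta t}$ for $t\le t_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound follows from $A_v\le\Gamma(\iota+\av{\phi(A)})$. Splitting the integral in \eqref{eq:A} at delay $r$ gives $\av{A(t+r)}\le\Gamma u(t)+\Gamma^2r\av{A(t+r)}$. Take $r=1/(2\Gamma^2)$ and iterate to get the second bound.

Since $A\le\Gamma$, we have $\phi(A)\ge cA$, and so $A(t+r_1)\ge cM_0A(t)$. By monotonicity, $A(t+j_0r_1)\ge cM_0^jA(t)$ for each $j\le j_0$. Then \eqref{eq:M0} gives $A(t+j_0r_1)\ge c\av{A(t)}\ge cu(t)$ for $t\ge r_1$. The last claim follows from this and the second bound.

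(b) By (a), all $A_v(\infty)$ and $z$ are of order $Z=u(\infty)$. Let $t\to\infty$ in \eqref{eq:A} and pair with $\psi^*$. At $t=\infty$ this gives
\[
\Rn\av{\psi^*(A-\phi(A))}=\av{\psi^*a}+\eps\av{\psi^*A}.
\]
Thus $Z^2=C'\iota+C''\eps Z$ with $C',C''\asymp1$. Hence $Z\asymp\delta$ if $\eps\ge0$, and $Z\asymp\iota/\delta$ if $\eps\le0$. For $0\le\eps\le\sqrt\iota$ we have $\delta\asymp b$.

(c) We have $\int_0^t(\cM f)_v=\frac1n\sum_w\int_0^t\kappa_{wv}(t-r)f_w(r)\,dr$ and $\int_0^\infty(\kappa_{wv}(\infty)-\kappa_{wv}(r))\,dr\le\Gamma^2$. Integrating \eqref{eq:A} therefore gives
\[
\int_0^tA\ge t\,a(\infty)+M\int_0^t\phi(A)-\Gamma^2u(t).
\]
Pair with $\psi^*$ and use $\phi(A)\ge A-A^2/2$ to get
\[
Cu(t)\ge\int_0^t\big(c\iota+\eps\av{\psi^*A}-Cu^2\big).
\]
Let $t_2=\inf\{t\ge0:u(t)\ge c_0z\}$, where $c_0<1$ is a small constant. If $t_2=0$ there is nothing to prove. Otherwise we claim that the integrand is at least $c(\iota+\delta u)$ on $[0,t_2]$. If $\eps\ge\sqrt\iota$, the first two terms are at least $c(\iota+\delta u)$, while $u^2\le Cc_0\delta u$. If $\eps<\sqrt\iota$, then $u\le Cc_0b$, so $|\eps|u+u^2\le C\delta u\le Cc_0\iota$. The claim follows in both cases.

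So $u(t)\ge c\int_0^t(\iota+\delta u)$ for $t\le t_2$. This gives $\int_0^{t_2}u\le Cz/\delta\le C$. It also shows that $y=1+u/b$ satisfies $y(t)\ge1+c\delta\int_0^ty$, which gives the exponential lower bound.
\end{proof}

Part (b) proves the statement about $z$ in Theorem~\ref{thm:main}. We will use part (a) as follows. For $t\ge t_1$ we bound an integral against $d\kappa$ from below by keeping only the delays $r\in[r_0,r_1]$. For these delays $A_w(t-r)\ge cu(t)$, and their total mass is at least $c$ by \eqref{eq:M0}.

\subsection{Stability for All Times}

The derivative of $\Phi$ at $A$ is the positive operator $\cK f=\cM(e^{-A}f)$. Put $\cL f=f-\cK f$. The basic consequence of concavity is the identity
\begin{equation}\label{eq:LA}
\cL A=a+\cM\big(1-(1+A)e^{-A}\big),\qquad\text{which gives}\qquad a+c\cM(A^2)\le\cL A\le\Gamma\iota+Cu^2.
\end{equation}
The next lemma provides room of size
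\[
\sigma(t)=\iota\,(1+u(t)/b)^{2/3}+u(t)^2.
\]
The exponent $2/3$ is chosen to exceed $1/2$, which is the exponent of the noise.

\begin{lemma}\label{lem:B}
There is a continuous $B$ with $0\le B\le Cu$ and $\cL B\ge\sigma$.
\end{lemma}

\begin{proof}
We combine three functions. First let $B_1=\sum_{j=0}^{j_0}\cK^jA$. Since $\cK A\le A$, we have $B_1\le CA$. Also $\cL B_1=\sum_j\cK^j\cL A\ge0$. For $t\ge t_1$, \eqref{eq:LA} and \eqref{eq:M0} give
\[
\cL B_1(t)\ge c\cM(A^2)(t)+c\sum_{j=1}^{j_0}M_0^ja(r_1)\ge c(u(t)^2+\iota).
\]
Next let $B_2(t)=(1-e^{-\lambda t})A(t)$ with $\lambda=c_1\delta/3$. Then
\[
(\cL B_2)_v(t)=(1-e^{-\lambda t})(\cL A)_v(t)+\frac{e^{-\lambda t}}n\sum_{w\in V^S}\int_0^t(e^{\lambda r}-1)(Ae^{-A})_w(t-r)\,d\kappa_{wv}(r).
\]
This is non-negative, and it is at least $c\delta e^{-\lambda t}u(t)$ for $t\ge t_1$.

We claim that $\sigma\le C(\iota+u^2+\delta e^{-\lambda t}u)$. Put $y=1+u/b$, so that $\iota y=\iota+\delta u$. For $t\le t_2$ we have $y^{1/3}\ge e^{\lambda t}$, and hence $\iota y^{2/3}\le(\iota+\delta u)e^{-\lambda t}$. For $t>t_2$ we have $u\asymp z$. Then either $z\asymp b$ and $y\le C$, or $z\asymp\delta$ and $\iota y\le\iota+Cu^2$. This proves the claim. So $\cL(B_1+B_2)\ge c\sigma$ for $t\ge t_1$.

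Finally let $B_3(t)=\iota e^{2\Gamma^2(t\wedge t_1)}$. As $d\kappa_{wv}(r)\le\Gamma^2dr$, we have $\cK B_3\le B_3/2$ on $[0,t_1]$. So $\cL B_3\ge\iota/2\ge c\sigma$ there, and $\cL B_3\ge-C\iota$ afterwards. Take $B=C'B_3+C''(B_1+B_2)$, choosing first $C'$ and then $C''$ large.
\end{proof}

For the lower bound we need to know that a small early perturbation has a visible effect later.

\begin{lemma}\label{lem:uB}
There are a right-continuous $\uB$ and a time $t_3$ such that
\[
0\le\uB\le A,\qquad\cL\uB\le C\delta\,\cK(A\wedge b),\qquad\av{\uB(t_3)}\ge cz.
\]
\end{lemma}

\begin{proof}
Let $\omega(t)=\exp(-\lambda\int_0^tu)$. For $t\ge t_1$ and $r\in[r_0,r_1]$ we have $\omega(t-r)-\omega(t)\ge c\lambda\,\omega(t)u(t)$. With \eqref{eq:LA} this gives, for $t\ge t_1$,
\begin{align*}
\cL(\omega A)_v(t)&=\omega(t)(\cL A)_v(t)-\frac1n\sum_{w\in V^S}\int_0^t(\omega(t-r)-\omega(t))(Ae^{-A})_w(t-r)\,d\kappa_{wv}(r)\\
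&\le\omega(t)\big(\Gamma\iota+Cu(t)^2-c\lambda u(t)^2\big)\le\Gamma\iota,
\end{align*}
if $\lambda$ is a large constant. Let $t_3=\max(t_1,t_2)$. By Lemma~\ref{lem:basic}, $\omega(t_3)\ge c$ and $A(t_3)\ge cz\ge cb$. So for a small constant $c_2$, the function
\[
\uB(t)=(\omega(t)A(t)-c_2b\psi)_+\,\one_{\{t\ge t_1\}}
\]
satisfies $\av{\uB(t_3)}\ge cz$.

Where $\uB_v(t)=0$ we have $(\cL\uB)_v(t)\le0$. Where $\uB_v(t)>0$ we have $t\ge t_1$ and $u(t)\ge cb$, so that $\delta\cK(A\wedge b)_v(t)\ge c\delta b=c\iota$. Now $\uB\ge\omega A-c_2b\psi-C\iota\one_{[0,t_1)}$ everywhere, and $\cK\psi\le\Rn\psi$. At such a point, therefore,
\[
(\cL\uB)_v(t)\le\cL(\omega A)_v(t)+c_2b\,\eps\psi_v+C\iota\le C\iota.\qedhere
\]
\end{proof}

\section{Law of Large Numbers for All Times}\label{sec:lln}

\subsection{Deterministic Barriers}

In this subsection the thresholds in \eqref{eq:sellke} are i.i.d., independent of $\mathbf T$, with any distribution function $\tilde\phi$ on $(0,\infty)$ whose density is at most $1$. Put $\tilde\Phi(f)=a+\cM\tilde\phi(f)$.

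\begin{proposition}\label{prop:barrier}
Let $0<\theta\le1$, and fix a sign $\pm$. Let $g$ be deterministic, non-decreasing and right-continuous, with $|g|\le C_1u$ and
\[
\pm(g-\tilde\Phi(g))\ge\theta\sigma.
\]
Let $U\subseteq V^S$, and let either $d_v=0$ for all $v$ or $d_v=T_v$ for all $v$. Put $\tilde g_v(t)=g_v(t-d_v)_+\one_{\{t\ge d_v\}}$. Then with probability at least $1-Ce^{-c\theta^2m\delta}$,
\[
\pm\Big(\#\{v\in U:\tau_v+d_v\le t\}-\sum_{v\in U}\E\tilde\phi(\tilde g_v(t))\Big)\le C\theta nz\qquad\text{for all }t\ge0.
\]
The constants depend only on $\Gamma$ and $C_1$.
\end{proposition}

\begin{proof}
We may assume that $\theta^2m\delta$, and hence $\theta m$, exceeds any given constant. Let
\[
\Psi_v(t)=\sum_{w\in V^I}\Lambda_{wv}(t)+\sum_{w\in V^S}\int_0^t\one\{Q_w\le g_w(t-r)\}\,d\Lambda_{wv}(r).
\]
The same formula with $\hat A$ in place of $g$ gives $\hat A_v(t)$. The summands of $\Psi_v$ are independent over $w$, continuous, non-decreasing and at most $\Gamma'/n$. By \eqref{eq:Lambda}, $|\E\Psi_v-\tilde\Phi(g)_v|\le C/n$ and $\E\Psi_v\le Cu$.

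\smallskip\noindent\emph{Step 1: the noise on each scale.}
For $j\ge0$ let $\cI_j=\{t:1+u(t)/b<2^{j+1}\}$; we ignore those $j$ for which this interval is empty. Let $j(t)$ be the least $j$ with $t\in\cI_j$. Define
\[
\ell_j=\Big\lfloor\frac{\theta m2^{2j/3}}{5\Gamma'}\Big\rfloor,\qquad x_j=\frac{\Gamma'\ell_j}n,\qquad\xi_{v,j}=\sup_{t\in\cI_j}|\Psi_v(t)-\tilde\Phi(g)_v(t)|,\qquad\mu_j=Cn2^jb.
\]
Then $5x_{j(t)}\le\theta\sigma(t)$. Since $nb=m/\delta$, we also have $\ell_j^2/\mu_j\ge c\theta^2m\delta2^{j/3}$ and $\ell_j\le\mu_j$.

Replacing $\tilde\Phi(g)$ by $\E\Psi$ changes $\sum_v\xi_{v,j}$ by at most $C\le\ell_j/60$. Apply Lemma~\ref{lem:mono} to the summands of $n\Psi_v/\Gamma'$ and average over $v$. This gives
\[
\P\Big(\sum_v\xi_{v,j}>\ell_j/30\Big)\le4\exp(-c\theta^2m\delta2^{j/3}).
\]
Lemma~\ref{lem:dec} applies on $\cI_j$, and its bound is at most $C\ell_je^{-\ell_j}$ because $\mu_j\le C\ell_j^2$. Sum both bounds over $j$. Outside an event of probability $Ce^{-c\theta^2m\delta}$, we get
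\begin{equation}\label{eq:good}
\#\{v:|Q_v-g_v(t)|\le(\xi_{v,j}-4x_j)_+\}<\ell_j\qquad\text{for all $j$ and all }t\in\cI_j.
\end{equation}

\smallskip\noindent\emph{Step 2: few vertices cross the barrier.}
Assume \eqref{eq:good}. For the sign $+$, let $X(t)$ count the $v$ with $g_v(t)<Q_v\le\hat A_v(t)$. For the sign $-$, let it count those with $\hat A_v(t)<Q_v\le g_v(t)$. We claim that $X(t)<\ell_{j(t)}$ for all $t$.

The function $X$ is a right-continuous step function, and $\ell_{j(t)}$ is non-decreasing. So if the claim fails, it fails at a first time $t$. Put $j=j(t)$. As $X<\ell_j$ before time $t$, \eqref{eq:Lambda} gives
\[
\pm(\hat A_v(t)-\Psi_v(t))\le\frac{2\Gamma}n\int_0^tX(t-r)\nu(r)\,dr\le x_j.
\]
By the hypothesis on $g$,
\begin{equation}\label{eq:trap}
\pm(\hat A_v(t)-g_v(t))\le x_j+\xi_{v,j}-\theta\sigma(t)\le\xi_{v,j}-4x_j.
\end{equation}
Every vertex counted by $X(t)$ is thus counted in \eqref{eq:good}, a contradiction. So the claim holds, and then \eqref{eq:trap} holds for all $t$. In particular
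\[
\pm(\hat A_v-g_v)\le\xi_v:=\sup_{t\ge0}|\Psi_v(t)-\tilde\Phi(g)_v(t)|.
\]

\smallskip\noindent\emph{Step 3: counting.}
Let $\ell=\lceil\theta nz\rceil$, $x=\Gamma'\ell/n$ and $\mu=Cnz$. Since $z\ge c\iota$, we have $\ell^2/\mu\ge c\theta^2m\delta$. Argue as in Step 1, now applying Lemma~\ref{lem:dec} to $\xi_v$ and the functions $\tilde g_v\pm4x$. Outside an event of probability $Ce^{-c\theta^2m\delta}$, at each time $t$ fewer than $\ell$ thresholds $Q_v$ lie within $(\xi_v-4x)_+$ of $\tilde g_v(t)\pm4x$.

For the sign $+$, the inequality $\tau_v+d_v\le t$ implies $Q_v\le\tilde g_v(t)+\xi_v$. For the sign $-$, it is implied by $Q_v\le\tilde g_v(t)-\xi_v$. In both cases
\[
\pm\big(\#\{v\in U:\tau_v+d_v\le t\}-\#\{v\in U:Q_v\le\tilde g_v(t)\pm4x\}\big)\le\ell.
\]
The second count is a sum of independent non-decreasing processes. Its mean is at most $Cnz$ and lies within $4xn\le C\theta nz$ of $\sum_{v\in U}\E\tilde\phi(\tilde g_v(t))$. One more application of Lemma~\ref{lem:mono} completes the proof.
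\end{proof}

The barrier for the sign $+$ need not be monotone to begin with. Suppose that $f\ge0$ is right-continuous and $\tilde\Phi(f)\le f-\theta\sigma$. Put
\begin{equation}\label{eq:env}
g_v(t)=\inf_{r\ge t}f_v(r).
\end{equation}
Then $\tilde\Phi(g)+\theta\sigma$ is non-decreasing and at most $f$, so it is at most $g$.

\subsection{Proof of the Upper Bound}

Take $\tilde\phi=\phi$, let $\theta$ be smaller than a suitable constant, and put $f^\pm=A\pm\theta B$. By concavity and Lemma~\ref{lem:B},
\[
\Phi(f^+)\le A+\theta\cK B\le f^+-\theta\sigma.
\]
So \eqref{eq:env} gives an upper barrier $g^+$ with $A\le g^+\le A+C\theta u$.

In the other direction, $\phi(A-\theta B)\ge\phi(A)-\theta e^{-A}B-C\theta^2u^2$. As $\sigma\ge u^2$, this gives
\[
\Phi(f^-)\ge f^-+\theta\sigma-C\theta^2u^2\ge f^-+\theta\sigma/2.
\]
Let $g_v^-(t)=\max_{r\le t}f_v^-(r)$, so that $A-C\theta u\le g^-\le A$. If the maximum is attained at $r$, then $u(r)\ge cu(t)$. For $t\le t_1$ this holds because $u\asymp\iota$. For $t\ge t_1$ it holds because $\Gamma u(r)\ge f^-_v(r)\ge f_v^-(t)\ge cu(t)$. Hence
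\[
\Phi(g^-)_v(t)\ge\Phi(f^-)_v(r)\ge g^-_v(t)+\theta\sigma(r)/2\ge g^-_v(t)+c\theta\sigma(t),
\]
and $g^-$ is a lower barrier, with $c\theta$ in place of $\theta$.

Apply Proposition~\ref{prop:barrier} to $g^\pm$ and $U\cap V^S$, with $d_v=0$ and with $d_v=T_v$. Recall that $|g^\pm-A|\le C\theta z$. With probability at least $1-Ce^{-c\theta^2m\delta}$, the numbers of infections and of recoveries in $U\cap V^S$ stay within $C\theta nz$ of their deterministic values for all times. The same holds for the recoveries in $U\cap V^I$, by Lemma~\ref{lem:mono} and $m\le Cnz$. So $\Delta_U\le C\theta z$ with this probability. Rescaling $\theta$ gives \eqref{eq:upper}.\qed

\subsection{Proof of the Lower Bound}

For $0\le h\le1$ and $0<b'\le C$, let $\tilde\P$ be the law under which the thresholds have distribution function
\[
\tilde\phi(x)=\phi\big(x-h(x\wedge b')\big).
\]
Its density is at most $1$. The likelihood ratio $\rho(x)$ of one threshold is $(1-h)e^{hx}$ for $x<b'$ and $e^{hb'}$ for $x>b'$. Hence $\E\rho^2=1+\E(\rho-1)^2\le1+Ch^2b'$. By Cauchy--Schwarz, every event $\cE$ satisfies
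\begin{equation}\label{eq:tilt}
\P(\cE)\ge\tilde\P(\cE)^2e^{-Cnh^2b'}.
\end{equation}

\smallskip\noindent\emph{Step 1: $\theta^2m\delta\ge C_2$, where $C_2$ is a large constant.}
Let $L$ be a large constant, and let $C_3$ be the constant in the bound on $\cL\uB$ in Lemma~\ref{lem:uB}. Take
\[
b'=b,\qquad h=2C_3L\theta\delta,\qquad f=A+\theta B-L\theta\uB.
\]
We choose $\theta_0<1/2$, after $L$, so that $h\le1$ and $L\theta\le1/2$. Then $f\ge A/2$, and concavity of $\phi$ gives
\begin{equation}\label{eq:tangent}
\tilde\phi(f)\le\phi(A)+e^{-A}\Big(\theta B-L\theta\uB-\frac h2(A\wedge b)\Big).
\end{equation}
By Lemmas~\ref{lem:B} and \ref{lem:uB},
\[
\tilde\Phi(f)\le f-\theta\cL B+L\theta\cL\uB-\frac h2\cK(A\wedge b)\le f-\theta\sigma.
\]
Apply Proposition~\ref{prop:barrier} under $\tilde\P$ to the envelope \eqref{eq:env}. Its constants do not depend on $L$, because $0\le f\le A+B$. Using \eqref{eq:tangent} at time $t_3$, we find that with $\tilde\P$-probability at least $1/2$,
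\[
\frac1n\#\{v\in V^S:\tau_v\le t_3\}\le\av{\phi(A(t_3))}+C\theta z-cL\theta z.
\]
For $L$ large this implies $\Delta_V>\theta z$. Since $nh^2b\le C\theta^2m\delta$, \eqref{eq:tilt} gives $\P(\Delta_V>\theta z)\ge\frac14e^{-C\theta^2m\delta}$.

\smallskip\noindent\emph{Step 2: $\P(\Delta_V\ge z/2)\ge\frac14e^{-Cm\delta}$ in all cases.}
Choose a constant $c_3$ with $c_3b\le z/2$. Let $\cE$ be the event that at most $c_3nb$ vertices of $V^S$ are ever infected, so that $\Delta_V\ge z/2$ on $\cE$. As long as at most this many have been infected, all pressures are below $b':=2\Gamma'(\iota+c_3b)\asymp b$. Thus $\cE$ depends only on $\mathbf T$ and the $Q_v\wedge b'$. Take $h=(L\delta)\wedge1$, with a new large constant $L$. By \eqref{eq:tilt} it suffices to show $\tilde\P(\cE)\ge1/2$.

If $h=1$, then no vertex of $V^S$ is infected. Otherwise $\tilde\P(\cE)$ equals the probability of $\cE$ when the thresholds are exponential with rate $1-h$. In that model a susceptible $v$ is infected at rate $(1-h)\,d\hat A_v$. So the probability $\pi_v$ that it is ever infected is at most $(1-h)\E\hat A_v(\infty)$. Since $\tau_w$ is independent of $T_w$, \eqref{eq:Lambda} gives
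\[
\pi\le\vartheta\,(a(\infty)+M\pi),\qquad\vartheta=(1-h)(1+2\Gamma/n).
\]
As $1/n\le\delta$ and $L\delta<1$, we have $\vartheta\Rn\le e^{-(L-2\Gamma-1)\delta}\le1-L\delta/4$ for large $L$. Pairing with $\psi^*$ gives $\av\pi\le Cb/L$. Markov's inequality now gives $\tilde\P(\cE)\ge1/2$ for large $L$.

\smallskip
It remains to treat $\theta^2m\delta<C_2$. Put $\theta'=(C_2/(m\delta))^{1/2}>\theta$. If $\theta'\le\theta_0$, apply Step 1 to $\theta'$. Otherwise $m\delta\le C_2/\theta_0^2$, and we apply Step 2. Either way $\P(\Delta_V>\theta z)\ge c$. This proves \eqref{eq:lower} and Theorem~\ref{thm:main}.\qed

\section{Law of Large Numbers for $O(1)$ Initially Infected Vertices}\label{sec:shift}

In this section we prove Theorem~\ref{thm:shift}. Constants may now depend on all the fixed parameters. Put
\[
J=\eta\diag(s^0)W,\qquad\alpha=(\eta+\gamma)(\Rn-1),\qquad\beta=(\eta+\gamma)(\Rs-1),\qquad t_n=\alpha^{-1}\log n.
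\]
The three cases of the theorem are $\beta<\alpha/2$, $\beta=\alpha/2$ and $\beta>\alpha/2$. In the last one, $r_n=n^{-1+\beta/\alpha}$.

We use the martingale central limit theorem in the following form \cite[Chapter VIII]{JS}. Suppose that martingales started at $0$ have jumps bounded by a deterministic $o(1)$, and that their terminal predictable quadratic variations tend to $1$ in probability. Then their terminal values are asymptotically standard normal.

\subsection{Martingale Decomposition}\label{sec:setup}

Let $\hat p=(\mathbf S(0)-\mathbf S)/n$. For $j=0,1,2$ let
\[
\hat x_{j,k}(t)=\frac1n\sum_v e^{-j\eta(t-\tau_v)},
\]
where the sum is over the vertices of community $k$ that are infected and not yet recovered at time $t$. Thus $\hat x_0=\mathbf I/n$. Put $Y=(\hat p,\hat x_0,\hat x_1,\hat x_2)\in\R^{4K}$.

We work in the filtration generated by the infections and recoveries. By Lemma~\ref{lem:sellke}, a susceptible $v$ of community $k$ is infected at rate $\hat A_v'=\eta(W\hat x_1)_k(1+O(1/n))$. Therefore
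\begin{equation}\label{eq:Y}
dY=(HY-q(Y))\,dt+d\tilde N,\qquad\tilde N(t)=N(t)+\int_0^t\varrho,\qquad|\varrho|\le C|\hat x_1|/n,
\end{equation}
where $N$ is a martingale. Here, for $y=(p,x_0,x_1,x_2)$,
\[
Hy=\big(Jx_1,\ (Jx_1-(\gamma+j\eta)x_j)_{j=0,1,2}\big),
\]
and $q(y)$ equals $\eta\, p\,(Wx_1)$ in each of its four blocks. The jumps of $N$ are at most $C/n$, and its predictable quadratic variation grows at rate at most $C|Y|/n$. There are at most $2n$ jumps, and $\int_0^\infty|\hat x_1|\le C$. So Doob's inequality gives
\begin{equation}\label{eq:supN}
\sup_{t\ge0}|\tilde N(t)|=O_P(n^{-1/2}).
\end{equation}

The matrix $H$ has non-negative off-diagonal entries, so $e^{Ht}\ge0$ entrywise. Its eigenvalues are $0$, $-\gamma$, $-\gamma-2\eta$ and those of $J-(\eta+\gamma)$. A positive eigenvalue $\lambda$ is semisimple, and its spectral projection depends only on the block $x_1$. In an eigenvector for $\lambda$, each block is a fixed positive multiple of the block $x_1$, which is an eigenvector of $J$. In particular $\|e^{Ht}\|\le Ce^{\alpha t}$, and the simple eigenvalue $\alpha$ has a positive eigenvector $\e$.

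The limiting curve $y^*=(p^*,x_0^*,x_1^*,x_2^*)$ is defined by
\begin{equation}\label{eq:ystar}
y^*(t)=e^{\alpha t}\e-\int_{-\infty}^te^{H(t-r)}q(y^*(r))\,dr.
\end{equation}
For large $L$, this equation has a unique solution on $(-\infty,-L]$ in the ball $\sup_te^{-\alpha t}|y(t)|\le2|\e|$, by the contraction principle. We continue it as a solution of $y'=Hy-q(y)$. As $t\to-\infty$,
\begin{equation}\label{eq:asym}
y^*(t)=e^{\alpha t}\e+O(e^{2\alpha t}),\qquad (y^*)'(t)=\alpha e^{\alpha t}\e+O(e^{2\alpha t}).
\end{equation}
The differential equation preserves the inequalities $0<x_j^*<p^*<s^0$, so $y^*$ is defined on $\R$ and $p^*$ is strictly increasing. The solution of \eqref{eq:ode} in Theorem~\ref{thm:shift} is $(s^*,x^*,i^*)=(s^0-p^*,x_1^*,x_0^*)$.

Let $\Pi_1$ be the spectral projection of $H$ for $\alpha$. Let $\Pi_2$ be that for $\beta$ if $\beta\ge\alpha/2$; otherwise let $\Pi_2=0$ and omit all terms containing $\beta$ below. Define $\zeta_n\in\R$ and $\chi_n\in\R^{4K}$ by
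\[
\zeta_n\e=n\Pi_1\Big(Y(0)+\int_0^{t_n}e^{-\alpha r}dN\Big),\qquad
\chi_n=\frac{e^{\beta t_n}}{r_n}\Pi_2\Big(Y(0)+\int_0^{t_n}e^{-\beta r}dN\Big).
\]

\begin{lemma}\label{lem:decomp}
We have $\E\zeta_n^2+\E|\chi_n|^2\le C$ and $\sup_{t\le t_n}e^{-\alpha(t-t_n)}|Y(t)|=O_P(1)$. For $t\le t_n$,
\begin{equation}\label{eq:decomp}
Y(t)=\zeta_ne^{\alpha(t-t_n)}\e+r_ne^{\beta(t-t_n)}\chi_n+F(t)-\int_0^te^{H(t-r)}q(Y(r))\,dr,
\end{equation}
where
\begin{equation}\label{eq:F}
\E|F(t)|\le Cn^{-1}(1+t_n-t)^{1/2}e^{\beta't}.
\end{equation}
Here $\beta'=\alpha/2$ if $\beta\le\alpha/2$, and $\beta'$ is some number in $(\alpha/2,\beta)$ otherwise.
\end{lemma}

\begin{proof}
Since $q(Y)\ge0$, \eqref{eq:Y} gives $\E|Y(t)|\le Ce^{(\alpha+C/n)t}/n\le Ce^{\alpha t}/n$ for $t\le t_n$. So on $[0,t_n]$ the expected quadratic variation of $N$ grows at rate at most $Ce^{\alpha t}/n^2$, and $\E|\varrho(t)|\le Ce^{\alpha t}/n^2$. This gives the second moment bounds.

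By Doob's inequality, $\E\sup_{r\le t}|\tilde N(r)|\le Ce^{\alpha t/2}/n$. Summing over integer $t$ shows that $\sup_{t\le t_n}ne^{-2\alpha t/3}|\tilde N(t)|=O_P(1)$. Variation of constants and integration by parts give
\[
0\le Y(t)\le e^{Ht}Y(0)+\int_0^te^{H(t-r)}d\tilde N=e^{Ht}Y(0)+\tilde N(t)+\int_0^tHe^{H(t-r)}\tilde N(r)\,dr,
\]
which proves the bound on $|Y|$.

Let $\Pi_3$ be the projection complementary to $\Pi_1+\Pi_2$. Variation of constants also gives \eqref{eq:decomp} with
\begin{align*}
F(t)={}&-\int_t^{t_n}\big(e^{\alpha(t-r)}\Pi_1+e^{\beta(t-r)}\Pi_2\big)dN\\
&+e^{Ht}\Pi_3Y(0)+\int_0^te^{H(t-r)}\Pi_3\,dN+\int_0^te^{H(t-r)}\varrho\,dr.
\end{align*}
The first integral has $L^2$ norm at most $Cn^{-1}(1+t_n-t)^{1/2}e^{\alpha t/2}$. We have $\|e^{Ht}\Pi_3\|\le Ce^{\lambda t}$, where $\lambda<\alpha/2$ if $\beta\le\alpha/2$, and $\lambda=\beta'$ for a suitable $\beta'\in(\alpha/2,\beta)$ otherwise. So the next two terms have $L^2$ norm at most $Ce^{\beta't}/n$. The last term has mean modulus at most $Cte^{\alpha t}/n^2\le Ce^{\alpha t/2}/n$.
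\end{proof}

Note that $n^{-1}e^{\beta't_n}$ equals $r_n$ if $\beta<\alpha/2$, and is $o(r_n)$ otherwise.

\subsection{Branching Process Approximation for the Initial Phase}

Consider the branching process in which an individual of type $k'$ lives for an exponential time of rate $\gamma$. While alive, at age $r$, it gives birth to individuals of type $k$ at rate $J_{kk'}e^{-\eta r}$. Start it from $\mathbf I(0)$, and let $\pi>0$ be its survival probability. While the number of infections is bounded, the jump rates of the epidemic and of this process agree up to factors $1+O(1/n)$. So on any bounded time interval the two can be coupled to coincide with probability tending to $1$. In particular $\limsup\P(\cO_n)\le\pi$.

For $\varkappa>0$ let $\cG_n=\{\varkappa\le\zeta_n\le1/\varkappa\}$.

\begin{lemma}\label{lem:nondeg}
We have $\liminf_n\P(\cG_n)\to\pi$ as $\varkappa\to0$. If $\beta\ge\alpha/2$ and $\varkappa$ is small, then $1/|\chi_n|$ is tight conditionally on $\cG_n$.
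\end{lemma}

\begin{proof}
Let $Z$ be the analogue of $nY$ for the branching process. It satisfies the analogue of \eqref{eq:Y} with $q$ and $\varrho$ removed. So $e^{-\alpha t}\Pi_1Z(t)$ is an $L^2$-bounded martingale, with a limit $\zeta\e$ where $\zeta\ge0$. If $\beta>\alpha/2$, then $e^{-\beta t}\Pi_2Z(t)$ likewise has a limit $\chi$. In the integrals defining $\zeta_n$ and, when $\beta>\alpha/2$, $\chi_n$, the part after time $t$ tends to $0$ in $L^2$ as $t\to\infty$, uniformly in $n$. By the coupling, $\zeta_n\to\zeta$ in law, jointly with $\chi_n\to\chi$ when $\beta>\alpha/2$.

We show that $\{\chi=0\}$ coincides almost surely with extinction. For one ancestor we have $\chi=\sum_ie^{-\beta\tau_i}\chi^{(i)}$, where the $\tau_i$ are the birth times of its finitely many children and the $\chi^{(i)}$ are their own limits. Given the lifetime of the ancestor and the types of its children, the $\tau_i$ are independent, have densities, and are independent of the $\chi^{(i)}$. So almost surely $\chi=0$ if and only if all $\chi^{(i)}=0$. The probabilities of $\{\chi=0\}$ for the $K$ types of ancestor thus form a fixed point of the offspring generating function. They are not all $1$, because $\E\chi=\Pi_2Z(0)\neq0$ for some type.

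For an irreducible process in which every type can be childless, the only fixed point in $[0,1]^K$ other than $(1,\dots,1)$ is the vector of extinction probabilities; see \cite{Harris} or \cite[Appendix A]{BHI}. Since extinction implies $\chi=0$, the two events coincide. The same argument applies to $\zeta$. This proves the lemma except when $\beta=\alpha/2$.

Let $\beta=\alpha/2$, and let $l\ne0$ be a left eigenvector of $J$ for the eigenvalue $\beta+\eta+\gamma$. Write $l(y)=l\cdot x_1$, so that $l(\Pi_2y)=l(y)$. Then
\[
l(\chi_n)=\frac{O(1)+X_n(t_n)}{\sqrt{\log n}},\qquad X_n(t)=n\int_0^te^{-\beta r}\,d\,l(N).
\]
The martingale $X_n$ has bounded jumps. Its predictable quadratic variation at time $t_n$ is
\[
\int_0^{t_n}ne^{-\alpha r}\big(\mathfrak l(Y)+O(|Y|^2+|Y|/n)\big)\,dr,\qquad\mathfrak l(y)=\sum_kl_k^2\big((Jx_1)_k+\gamma x_{2,k}\big).
\]
By Lemma~\ref{lem:decomp}, the last term of \eqref{eq:decomp} is $O_P(1)e^{2\alpha(t-t_n)}$, and hence
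\[
\int_0^{t_n}|ne^{-\alpha r}Y(r)-\zeta_n\e|\,dr=O_P(\sqrt{t_n}).
\]
The quadratic variation is therefore $t_n(\mathfrak l(\e)\zeta_n+o_P(1))$, where $\mathfrak l(\e)>0$.

Define $\zeta_n'$ like $\zeta_n$, with upper limit $\sqrt{t_n}$ in the integral. Then $\zeta_n-\zeta_n'\to0$ in $L^2$, and the expected quadratic variation of $X_n$ up to time $\sqrt{t_n}$ is $O(\sqrt{t_n})$. Condition on $\{\zeta_n'\ge\varkappa/2\}$. This event is determined by time $\sqrt{t_n}$, and it contains $\cG_n$ up to probability $o(1)$. Apply the martingale central limit theorem after time $\sqrt{t_n}$. It shows that $l(\chi_n)/\sqrt{\zeta_n'}$ is asymptotically normal with positive variance, and the claim follows.
\end{proof}

We now fix a small $\varkappa$ and work on $\cG_n$. The upper bound below shows that $\cO_n$ holds with high probability on $\cG_n$. By Lemma~\ref{lem:nondeg} and $\limsup\P(\cO_n)\le\pi$, the quantity $\limsup\P(\cO_n\setminus\cG_n)$ then tends to $0$ with $\varkappa$. So it suffices to prove both tightness statements on $\cG_n$.

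\subsection{Proof of the Upper Bound}

Let $T=t_n-\alpha^{-1}\log\zeta_n$, $y(t)=y^*(t-T)$ and $D=Y-y$. We subtract \eqref{eq:ystar} from \eqref{eq:decomp}. In \eqref{eq:ystar}, the part of the integral that corresponds to times before $0$ is $O(e^{\alpha t}/n^2)$. Moreover $|q(Y)-q(y)|\le C(|Y|+|y|)|D|$. By Lemma~\ref{lem:decomp}, there is $\Xi_n=O_P(1)$ such that for all $t\le t_n$,
\begin{equation}\label{eq:D}
\big|D(t)-r_ne^{\beta(t-t_n)}\chi_n\big|\le|F(t)|+\Xi_ne^{\alpha(t-t_n)}\Big(\frac1n+\int_0^t|D|\Big).
\end{equation}
The coefficient $\Xi_ne^{\alpha(t-t_n)}$ has integral at most $\Xi_n/\alpha$ over $[0,t_n]$. Gronwall's inequality and \eqref{eq:F} therefore give
\begin{equation}\label{eq:intD}
\int_0^{t_n}|D|\le e^{\Xi_n/\alpha}\Big(\frac1n+Cr_n|\chi_n|+\int_0^{t_n}|F|\Big)=O_P(r_n).
\end{equation}
By \eqref{eq:Y} and \eqref{eq:supN}, $\sup_{t\le t_n}|D|\le|D(0)|+C\int_0^{t_n}|D|+\sup|\tilde N|=O_P(r_n)$.

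After time $t_n$ we use concavity again. Write $y=(p,x_0,x_1,x_2)$, $s=s^0-p$ and $\hat s=s^0-\hat p$. Let $w(t)=\int_{t_n}^tx_1$ and $\hat w(t)=\int_{t_n}^t\hat x_1$. All error terms below are uniform in $t\ge t_n$. The first block of \eqref{eq:Y} is linear in $\hat s$. Solving it and integrating by parts, using that $W\hat w$ is non-decreasing, gives
\begin{equation}\label{eq:shat}
\hat s(t)=\hat s(t_n)e^{-\eta W\hat w(t)}+O(\sup|\tilde N|).
\end{equation}
Subtract the first block of \eqref{eq:Y} from the block of $\hat x_1$ and integrate. With \eqref{eq:shat} this gives
\[
\hat w'=x_1(t_n)+s(t_n)\,\phi(\eta W\hat w)-(\eta+\gamma)\hat w+O_P(r_n).
\]
The function $w$ solves the same equation without the error term, so it is bounded. On $\cG_n$ we have $x_1(t_n)\ge c$. Hence the error term is at most $\theta x_1(t_n)$ in modulus, for some $\theta=O_P(r_n)$.

The system is cooperative. By concavity of $\phi$, when $\theta<1$ the function $(1+\theta)w$ is a supersolution of the perturbed equation and $(1-\theta)w$ is a subsolution. The comparison principle gives $|\hat w-w|\le\theta w\le C\theta$, and then \eqref{eq:shat} gives $\hat p-p=O_P(r_n)$. Finally, \eqref{eq:Y} shows that
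\[
(\hat x_0-x_0)(t)=-\gamma\int_{t_n}^t(\hat x_0-x_0)+O_P(r_n),
\]
and this stable linear equation gives $\hat x_0-x_0=O_P(r_n)$. So $\Delta_n^*=O_P(r_n)$.

\subsection{Proof of the Lower Bound}

Suppose first that $\beta<\alpha/2$. Consider
\[
\mathcal R_n=\sum_k\Big((\hat p_k-\hat x_{0,k})(t_n+1)-(\hat p_k-\hat x_{0,k})(t_n)-\gamma\int_{t_n}^{t_n+1}\hat x_{0,k}\Big).
\]
The same expression vanishes on every time shift of $y^*$, so $|\mathcal R_n|\le C\Delta_n^*$. On the other hand, $n\mathcal R_n$ is the compensated number of recoveries in $(t_n,t_n+1]$. By the upper bound, its predictable quadratic variation is $n(\upsilon_n+o_P(1))$, where $\upsilon_n=\gamma\sum_k\int_{t_n}^{t_n+1}x_{0,k}$. The event $\cG_n$ and the variable $\upsilon_n$ are determined by time $t_n$, and $\upsilon_n\asymp1$ on $\cG_n$. So $\mathcal R_n\sqrt{n/\upsilon_n}$ is asymptotically standard normal given $\cG_n$, and $r_n/\Delta_n^*$ is tight.

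Now let $\beta\ge\alpha/2$. We show that no time shift can remove the term $r_ne^{\beta(t-t_n)}\chi_n$. Let $P$ be the spectral projection of $J$ for its second largest eigenvalue, and use a superscript $p$ for the first block of a vector. Then $P\e^p=0$, $P\chi_n^p=\chi_n^p$ and $|\chi_n^p|\ge c|\chi_n|$.

Fix a large $L$, and let $t=t_n-L$ and $d=\hat p(t)-p^*(t-T)$. By \eqref{eq:D}, \eqref{eq:intD} and \eqref{eq:F},
\[
d=r_n\big(e^{-\beta L}\chi_n^p+e^{-\alpha L}O_P(1)+o_P(1)\big),
\]
where the bound on the $O_P(1)$ term does not depend on $L$. Recall that $\beta<\alpha$ and that $1/|\chi_n|$ is tight. Given any small probability, we can therefore choose $L$ and $c_L>0$ so that, for large $n$ and outside an event of that probability,
\[
|Pd|\ge|d|/2\qquad\text{and}\qquad c_Lr_n\le|d|\le r_n/c_L.
\]
Let $T'$ be any shift, and put $d'=\hat p(t)-p^*(t-T')$. Suppose that $|d'|\le|d|$. Then $|p^*(t-T)-p^*(t-T')|\le2|d|=o(1)$. We have $t-T=-L+O(1)$, and $p^*$ is strictly increasing. So both $t-T$ and $t-T'$ are at most $-L/2$ when $L$ and $n$ are large. On $(-\infty,-L/2]$, \eqref{eq:asym} gives $(p^*)'(r)=\alpha e^{\alpha r}(\e^p+O(e^{-\alpha L/2}))$. Hence, for large $L$,
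\[
|P(d-d')|\le Ce^{-\alpha L/2}|d-d'|\le|d|/4,
\]
and so $|Pd'|\ge|d|/4$. Thus $|d'|\ge c|d|$ for every $T'$. Since $\hat p=s^0-\mathbf S/n+O(1/n)$, we get $\Delta_n^*\ge c\,c_Lr_n-C/n$. This completes the proof of Theorem~\ref{thm:shift}.\qed

\section{Discussion}\label{sec:disc}

\subsection{The Parameter $m\delta$}

The following heuristic explains the exponent in Theorem~\ref{thm:main}. The descendants of one vertex survive for $1/\delta$ generations with probability of order $\delta$, and those that do produce of order $\delta^{-2}$ infections in that time. The early epidemic is therefore a sum of about $m\delta$ comparable and nearly independent contributions, which gives a relative error of $(m\delta)^{-1/2}$. Lemma~\ref{lem:B} shows that later noise adds no more than this. Lemma~\ref{lem:uB} shows that the early error is still visible when the outbreak reaches its full size.

\subsection{Extensions}

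Some quantitative irreducibility is needed in Theorem~\ref{thm:main}. Take two supercritical communities with $W_{12}=1/n$, and infect a positive fraction of the first. The deterministic trajectory has a large outbreak in the second community. Yet with probability bounded away from $0$ there is no edge between the two, although $m\delta\asymp n$.

We have not treated unbounded affinities, for which heavy-tailed degrees may change the critical scaling. Theorem~\ref{thm:shift} is proved only for constant rates, a fixed number of communities and fixed $\Rn>1$. Its analogues for general delays and for the barely supercritical regime are left open.

\end{document}
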